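\documentclass[english,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}

\begin{document}

\title{Quantum limit of stimulated emission and deterministic optimal cloning in one-dimensional atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how efficiently $n$ propagating photons can stimulate $K$ inverted atoms collectively coupled to a one-way waveguide, for all $n$, $K$ and loss ratios $r$. The probability that every atom emits into the guide is at most $\prod_{j=1}^K (n+j)/(n+j+r)$. Exactly one input state reaches this limit, and it is entangled in time for $n\ge2$. We also obtain the exact penalty for departing from it: an orthogonal pulse does no better than $n-1$ photons. The influence of pure dephasing is bounded for a single atom. Finally, we show that $K$ multilevel atoms realize the optimal universal $n\to n+K$ cloning machine deterministically and without any control field.
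\end{abstract}

\maketitle

In a single mode, $n$ photons multiply the emission rate of an atom by $n+1$. A propagating pulse is a less favorable probe, since it may come too late or be reabsorbed. Emitters coupled to a one-dimensional (1D) continuum are well suited to study this competition. Valente \emph{et al.} showed that a coherent field carrying about one photon per lifetime biases the emission of such a ``1D atom'' towards the transmission channel \cite{source}. An exponential single-photon pulse was then found to halve the atomic lifetime \cite{irrev}, to send both photons forward with probability $2/3$ in a two-way guide \cite{rephaeli}, and to be optimally cloned by a $\Lambda$ atom \cite{clone12}. The value $2/3$ is the maximum over all single-photon pulses \cite{shi}. Beyond one photon and one atom, studies have treated Fock states of a single temporal mode \cite{fischer}, photon addition to such a mode \cite{lund,luo}, and coherent pulses sent on superradiant ensembles \cite{asaoka}.

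To our knowledge, the optimum over all multiphoton states has remained unknown. The question matters for quantum cloning. Inverted atoms coupled to discrete modes produce optimal clones, but in a random number that has to be post-selected \cite{simon,kempe,fan}. Irreversible emission fixes this number, and has been shown to preserve optimality for $1\to2$ cloning \cite{clone12}. In this paper we solve the optimization exactly, for any number of photons, any number of atoms and any amount of loss. We find the limit, the unique state that reaches it, and the best performance of a pulse having a given overlap with this state. Deterministic optimal cloning follows for all input and output numbers and in every dimension.

The system consists of $K\ge1$ identical two-level atoms, all excited at $t=0$. They couple through their collective lowering operator $J_-$ to a continuum propagating in one direction, as for a small sample in front of a mirror closing the guide. One atom emits into this channel at the rate $\gamma_1$. Each excited atom also decays at the rate $\gamma_0>0$ into leaky modes or towards other levels, and we call these events losses. We set $\gamma_1=1$ and $r=\gamma_0/\gamma_1$, and work at the atomic frequency in the rotating wave and Markov approximations. Until a loss occurs the atoms remain in the Dicke states $\ket{m}$ with $m$ excitations \cite{dicke}. These obey $J_-\ket{m}=\sqrt{m(K-m+1)}\ket{m-1}$ and have the total decay rate
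\beq
\Gamma_m=m(K-m+1+r).
\label{Gamma}
\eeq
The incoming $n$ photons have an arbitrary wave function $f$, normalized on the ordered arrival times $0<t_1<\dots<t_n$. Our figure of merit is the probability $P$ that all $M=n+K$ photons leave through the guide. We write $(x)_k=x(x+1)\cdots(x+k-1)$ and $\lambda_j=(r-K)/2+j$.

We shall establish three results. First, every $n$-photon state satisfies
\beq
P\le P_n=\prod_{j=1}^{K}\frac{n+j}{n+j+r}=\frac{(n+1)_K}{(n+1+r)_K}.
\label{bound}
\eeq
Second, equality is reached by the pulse $f_*$ below, whose output is proportional to the function $F$ of the exit times $y_1<\dots<y_M$:
\beq
f_*={\cal N}e^{-\sum_{j=1}^n\lambda_{K+j}t_j},\qquad
F=e^{-\sum_{j=1}^M\lambda_jy_j}.
\label{opt}
\eeq
Third, if $n\ge1$ and the input has the fidelity ${\cal F}=|\langle f_*|f\rangle|^2$, then
\beq
P\le P_{n-1}+(P_n-P_{n-1})\,{\cal F},
\label{tradeoff}
\eeq
and the right-hand side is the supremum of $P$ for each value of ${\cal F}$. Since $P_{n-1}<P_n$, the optimal state is unique. Both inequalities extend to mixed states by linearity.

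The derivation uses an auxiliary emitter, modeled on the two-polarization cloner of Refs.~\cite{simon,kempe} but defined for any real $r>0$. It has orthonormal states $\ket{m,q,k}$ with $m+q+k=K$, and starts in $\ket{K,0,0}$. It radiates into the guide $a$ and into a second, initially empty channel $c$, whose photons we call tagged. We define
\begin{align}
L_a\ket{m,q,k}&=\sqrt{m(q+1)}\,\ket{m-1,q+1,k},\nonumber\\
L_c\ket{m,q,k}&=\sqrt{m(k+r)}\,\ket{m-1,q,k+1},\nonumber\\
Y\ket{m,q,k}&=\sqrt{q(k+r)}\,\ket{m,q-1,k+1},
\end{align}
where $L_a$ and $L_c$ are the jump operators. The operator $\Gamma=L_a^\dagger L_a+L_c^\dagger L_c$ has the eigenvalues (\ref{Gamma}), and $L_a=J_-$ when $k=0$. The evolution without tagged photons is therefore exactly the physical evolution without losses. Acting on the basis, one finds
\begin{align}
&[Y,L_a]=L_c,\quad [L_a^\dagger,L_c]=-Y,\quad L_aY=\hat qL_c,\nonumber\\
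&[Y,L_c]=[Y,L_a^\dagger]=[Y,\Gamma]=[L_a,L_c]=0.
\label{comm}
\end{align}

Consider first a product input $f=\prod_i\alpha(t_i)$, with $\alpha$ continuous and of compact support. An output record is a list of times $y_i$ and of labels $\mu_i\in\{a,c\}$. If it contains $k$ tags, the photodetection formula \cite{carmichael,scatt} gives it the amplitude
\begin{align}
\Phi_k=\bra{0,K-k,k}\,&R_{\mu_M}S(y_M,y_{M-1})\cdots\nonumber\\
&\cdots R_{\mu_1}S(y_1,0)\ket{K,0,0}.
\label{record}
\end{align}
Here $R_a=\alpha+L_a$ is evaluated at the time of the count, and $R_c=L_c$. The propagator solves $\partial_tS(t,t')=-W(t)S(t,t')$ with $W=\Gamma/2+\alpha L_a^\dagger$. Counting excitations shows that Eq.~(\ref{record}) is homogeneous of degree $n$ in $\alpha$, as it should be. Distinct records are exclusive events, so that
\beq
P=\|\Phi_0\|^2,\qquad \sum_{k=0}^K\|\Phi_k\|^2\le1
\label{norm}
\eeq
for any normalized input. Product inputs span a dense set, both in $L^2$ and, among continuous functions, for uniform convergence on compact sets. Each amplitude is a finite sum of integrals of $f$ over bounded domains, with real continuous kernels. The linear identities derived below thus hold pointwise for continuous $f$, and weakly for all $f$.

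We first derive the bound. Insert $Y$ on the left of the product in Eq.~(\ref{record}) and move it to the right, where it annihilates the initial state. It commutes with $S$ and $R_c$, and $[Y,R_a]=R_c$, so it tags each untagged photon in turn. Regarding the labels as $M$ spins $1/2$, with total raising operator $X=\sum_i\ket{a}\bra{c}_i$, we obtain
\beq
X\Phi_{k+1}=\sqrt{(K-k)(k+r)}\;\Phi_k .
\label{ladder}
\eeq
Let $w_{k,l}$ be the squared norm of the component of $\Phi_k$ with total spin $M/2-l$. The usual matrix elements of $X$ give
\beq
(k+1-l)(M-k-l)\,w_{k+1,l}=(K-k)(k+r)\,w_{k,l}.
\label{rec}
\eeq
For $l=0$ we start from $w_{0,0}=P$ and find
\beq
w_{k,0}=P\binom{K}{k}\frac{(r)_k(n+1)_{K-k}}{(n+1)_K}.
\label{polya}
\eeq
Vandermonde's identity $\sum_k\binom{K}{k}(x)_k(x')_{K-k}=(x+x')_K$ yields $\sum_kw_{k,0}=P/P_n$. Together with Eq.~(\ref{norm}), this proves Eq.~(\ref{bound}). It also shows that the limit requires the tags to be distributed symmetrically, carrying no information on the emission times.

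Let us now show that $f_*$ meets this condition. Differentiating Eq.~(\ref{record}) with respect to the time $y_i$ of a tagged photon replaces its factor $L_c$ by $[W,L_c]$. This includes the case $i=M$, because $\bra{0,q,k}W=0$. From Eq.~(\ref{comm}) and $\Gamma_{m+1}-\Gamma_m=2\lambda_{K-m}$, we get
\beq
[W,L_c]=-(\lambda_0+\hat k)L_c-R_aY.
\eeq
In the first term, $\hat k$ equals one plus the number of earlier tags. In the second, photon $i$ becomes untagged and $Y$ tags each earlier untagged photon in turn. Hence, on every record with $\mu_i=c$,
\beq
\partial_i\Phi_k=-\lambda_1\Phi_k-\sum_{j<i}\sigma_{ji}\Phi_k ,
\label{ode}
\eeq
where $\partial_i=\partial/\partial y_i$ and $\sigma_{ji}$ exchanges the labels $\mu_j$ and $\mu_i$. Since $R_a$ and $R_c$ commute, we also have the matching condition $\sigma_{i,i+1}\Phi_k=\Phi_k$ at $y_i=y_{i+1}$. Differential-exchange equations of this type are familiar from the 1D Bose gas \cite{wadati}, and $F$ has the form of its bound states near an attractive wall \cite{kardar,denardis}.

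On the record $c\cdots c\,a\cdots a$ with $K$ tags, the emitter stays at $q=0$ and never absorbs. Therefore
\beq
\Phi_K=\sqrt{K!(r)_K}\;e^{-\sum_{j\le K}\lambda_jy_j}f(y_{K+1},\dots,y_M),
\eeq
which equals $CF$ for $f=f_*$, with $C={\cal N}\sqrt{K!(r)_K}$. The label-independent function $CF$ satisfies Eq.~(\ref{ode}) and the matching condition. We claim that $\Delta=\Phi_K-CF$ vanishes on every record, and argue by induction on the number of pairs in which an $a$ precedes a $c$. If this number is positive, choose $i$ with $\mu_{i-1}=a$ and $\mu_i=c$. Exchanging this tag with any earlier $a$ lowers the number. By the induction hypothesis, Eq.~(\ref{ode}) reduces to $\partial_i\Delta=\mbox{const}\times\Delta$, with $\Delta=0$ at $y_i=y_{i-1}$. The claim follows.

By Eq.~(\ref{ladder}), all the $\Phi_k$ are then label independent, and $\Phi_0=(n+1)_K\,{\cal N}F$. With $N=2n+K+r$, the sum of the last $j$ exponents $2\lambda_i$ is $j(N+1-j)>0$. Integrating over the intervals between photons gives
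\beq
{\cal N}^2=\prod_{j=1}^nj(N+1-j),\quad
\|F\|^{-2}=\prod_{j=1}^Mj(N+1-j).
\label{rates}
\eeq
It follows that $\|\Phi_0\|^2=(n+1)_K/(n+1+r)_K=P_n$, which is the second result.

We turn to the trade-off (\ref{tradeoff}). Let $V$ be the map $f\mapsto\Phi_0$. As $f_*$ maximizes $\|Vf\|$, it is an eigenvector of $V^\dagger V$. It therefore suffices to prove $P\le P_{n-1}$ for $f\perp f_*$, in which case $\Phi_0\perp F$. Since $V$ is real, we may take $f$ real. The key step, proved below, is that for such inputs
\beq
w_{1,0}\le(M-1)\,w_{1,1}.
\label{key}
\eeq
Indeed, Eq.~(\ref{rec}) with $l=1$ gives
\beq
w_{k,1}=w_{1,1}\binom{K-1}{k-1}\frac{(r+1)_{k-1}(n)_{K-k}}{(n)_{K-1}},
\eeq
whose sum over $k\geq1$ is $w_{1,1}(n+r+1)_{K-1}/(n)_{K-1}$. Using $w_{1,0}=PKr/M$ and Eq.~(\ref{key}), we arrive at
\beq
1\ge\sum_k(w_{k,0}+w_{k,1})\ge\frac{P}{P_n}\left[1+\frac{Kr}{n(M+r)}\right]=\frac{P}{P_{n-1}}.
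\eeq

To prove Eq.~(\ref{key}) we adapt the $L^2$ duality method used for variance inequalities \cite{hormander,barthe}. In this proof, scalar products are taken over $0<y_1<\dots<y_M$ with the weight $F^2$. Let $B_i[\phi]$ be the integral of $\phi F^2$ over the face $y_i=y_{i+1}$, with $y_0=0$ and $B_M=0$. Integration by parts reads
\beq
\langle\partial_i\phi,1\rangle=2\lambda_i\langle\phi,1\rangle+B_i[\phi]-B_{i-1}[\phi].
\label{ibp}
\eeq
Denote by $Fu_i$ the amplitude $\Phi_1$ when the tag is on photon $i$, and set $u=\sum_iu_i$. Then $w_{1,0}=\|u\|^2/M$ and $w_{1,1}=\sum_i\|u_i-u/M\|^2$. Moreover $\langle u,1\rangle=0$, because $Fu\propto\Phi_0$. Equation~(\ref{ode}) becomes
\beq
\partial_iu_i=\sum_{j<i}(u_i-u_j),
\label{ui}
\eeq
with $u_i=u_{i+1}$ at $y_i=y_{i+1}$.

Let $v$ be a smooth, compactly supported real function on $\mathbb{R}^M$, invariant under permutations and sign changes of the coordinates. Its derivatives $v_i$, $v_{ij}$ satisfy $v_1=v_{1j}=0$ at $y_1=0$ for $j\neq1$. At $y_i=y_{i+1}$ they satisfy $v_i=v_{i+1}$, $v_{ii}=v_{i+1,i+1}$, and $v_{ji}=v_{j,i+1}$ for $j\ne i,i+1$. We introduce
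\beq
D_i=2\lambda_iv_i-v_{ii},\qquad T_i=\sum_{j>i}v_j-(i-1)v_i,
\eeq
and $Z_i=D_i+T_i$. Since $\sum_iT_i=0$, we have $\sum_iZ_i=\sum_iD_i\equiv{\cal L}v$. Multiply Eq.~(\ref{ui}) by $v_i$, sum over $i$ and integrate by parts. The face terms cancel, leaving
\beq
\sum_i\langle u_i,Z_i\rangle=0,
\label{weak}
\eeq
which extends by continuity to all $f\in L^2$.

We now compare $\sum_i\|Z_i\|^2$ with $\|{\cal L}v\|^2$. Put $b=\sum_iB_i[v_i^2]$. On the face $y_i=y_{i+1}$ one has $D_{i+1}-D_i=T_i-T_{i+1}=2v_i$. Equation~(\ref{ibp}) then gives
\begin{align}
\sum_{i\ne j}\langle D_i,D_j\rangle&=2\sum_{i<j}\|v_{ij}\|^2-2b,\nonumber\\
\sum_i\langle D_i,T_i\rangle&=\sum_{i<j}\langle v_i,v_{ij}\rangle-\sum_i(i-1)\langle v_i,v_{ii}\rangle-2b,\nonumber\\
2\sum_i(i-1)\langle v_i,v_{ii}\rangle&=2\sum_i(i-1)\lambda_i\|v_i\|^2-b,\nonumber\\
2\sum_{i<j}\langle v_i,v_{ij}\rangle&=2\sum_{i<j}\lambda_j\|v_i\|^2-b.
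\label{four}
\end{align}
In the first line we integrated by parts in $y_i$, which produces $-2b$, and then in $y_j$, where the face terms cancel. The last two lines use $2v_iv_{ij}=\partial_jv_i^2$. In addition, $\sum_iT_i^2=\sum_ii(i-1)v_i^2$ pointwise, all cross terms cancelling. The first three lines yield
\begin{align}
\|{\cal L}v\|^2-\sum_i\|Z_i\|^2&=2\sum_{i<j}\left(\|v_{ij}\|^2-\langle v_i,v_{ij}\rangle\right)+b\nonumber\\
&\quad+\sum_i(i-1)(2\lambda_i-i)\|v_i\|^2 .
\end{align}
We eliminate $b$ with the fourth line and complete the squares. The remaining coefficient of $\|v_i\|^2$ is $2\sum_{j>i}(\lambda_j-1)+(i-1)(2\lambda_i-i)=2\sum_{j<M}\lambda_j$, which does not depend on $i$. Thus
\begin{align}
\|{\cal L}v\|^2-\sum_i\|Z_i\|^2&=2\sum_{i<j}\|v_{ij}-v_i\|^2\nonumber\\
&\quad+(M-1)(n+r)\sum_i\|v_i\|^2\ge0.
\label{bochner}
\end{align}

Equation~(\ref{weak}) can be written as $\langle u,{\cal L}v\rangle/M=-\sum_i\langle u_i-u/M,\,Z_i-{\cal L}v/M\rangle$. By Eq.~(\ref{bochner}), $\sum_i\|Z_i-{\cal L}v/M\|^2\le(1-1/M)\|{\cal L}v\|^2$. The Cauchy-Schwarz inequality gives
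\beq
\langle u,{\cal L}v\rangle^2\le M(M-1)\,w_{1,1}\,\|{\cal L}v\|^2 .
\eeq
Letting ${\cal L}v\to u$ proves Eq.~(\ref{key}). This limit is allowed because the functions ${\cal L}v$ are dense among those of zero mean. To see it, suppose that $G$ is orthogonal to all of them, and extend $G$ and $F$ to $\mathbb{R}^M$ by symmetry. Then $\ln F$ is Lipschitz and ${\cal L}=-F^{-2}\nabla\cdot F^2\nabla$. The function $\rho=GF^2$ solves $\nabla^2\rho=\nabla\cdot(\rho\nabla\ln F^2)$ weakly, so that $G$ is locally in $H^1$. Testing the equation with $\zeta^2G$, where $\zeta$ is a smooth cutoff, gives $\|\zeta\nabla G\|\le2\|G\nabla\zeta\|$. The right-hand side vanishes as the cutoff is removed, so $G$ is constant.

It remains to check that Eq.~(\ref{tradeoff}) is sharp. Take the optimal $(n-1)$-photon pulse and add one photon in the flat mode $h$ of support $[0,\epsilon]$. Differentiating Eq.~(\ref{record}) with respect to $\alpha$ shows that $Va^\dagger(h)-a^\dagger(h)V$ is the integral of $-h(t)L_a^\dagger$ placed between two contractive evolutions. Its norm is at most $\|L_a\|\sqrt\epsilon$. Furthermore, $a(h)\psi\to0$ as $\epsilon\to0$ for any fixed state $\psi$ of finite photon number. Hence $P\to P_{n-1}$ and ${\cal F}\to0$. Projecting out $f_*$ and superposing the result with $f_*$ covers every value of ${\cal F}$, which completes the third result.

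Let us apply these results to the single atom of Ref.~\cite{source}, which emits a fraction $\beta$ of its light into a two-way guide. Reflection then counts as a loss, so that $r=2/\beta-1$ and
\beq
P_n=\frac{\beta(n+1)}{\beta n+2}.
\eeq
The case $n=\beta=1$ gives back $2/3$ \cite{rephaeli,shi}. The net number of photons added to the transmission channel is at most $P$, since any failure costs at least one photon. Different input photon numbers do not interfere in $P$. By concavity, this net gain is thus at most $\beta(\bar n+1)/(\beta\bar n+2)$ for any light of mean photon number $\bar n$.

Pure dephasing, which damps the dipole at the rate $\gamma^*/2$, can be included as follows. It is the average over random phase kicks $e^{i\pi\hat m}$ occurring at the rate $\gamma^*/4$. These kicks commute with $Y$, so Eqs.~(\ref{ladder}) and (\ref{bound}) hold for each realization. Dephasing can also be unraveled with the jump operator $\sqrt{\gamma^*}\ket{e}\bra{e}$, and the branch without such jumps is our model with $r$ replaced by $r+\gamma^*/\gamma_1$. Choosing $f_*$ for this larger ratio, we obtain for one atom
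\beq
\frac{n+1}{n+1+r+\gamma^*/\gamma_1}\le\sup_fP\le\frac{n+1}{n+1+r}.
\eeq
For $K>1$, our upper bounds do not cover collective backscattering or independent dephasing of the atoms.

We now consider cloning. Each atom has one excited level and $d\ge2$ degenerate ground levels. The transition to level $\mu$ couples at the rate $\gamma_1$ to the polarization $\mu$ of the one-way guide, and there is no other decay. In terms of bosonic operators for the symmetric atomic states, the jump operators are $g_\mu^\dagger e$, and the coupling is invariant under $U(d)$. We send $n$ photons of unknown polarization $\varphi$ in the temporal state $f_*$ with $r=d-1$. By invariance, $\varphi$ may be taken as the first basis vector.

The total decay rate $m(K-m+d)$ then coincides with Eq.~(\ref{Gamma}). The operators $g_\mu^\dagger$ with $\mu\ge2$ commute with all the other factors in the photodetection formula. A record with $k$ such polarizations therefore has the amplitude $\Phi_k$, multiplied by the atomic state $\prod_ig_{\mu_i}^\dagger\ket{0}/\sqrt{(r)_k}$. The squared norms of these states sum to one over the choices of the $\mu_i\geq2$. Consequently, Eq.~(\ref{polya}) with $P=P_n$ gives the probability of $k$ wrong polarizations, and these probabilities add up to one. Exactly $M$ photons always come out, in the temporal state $F$, which factors out of the polarization and atomic state. Their fidelity with $\varphi^{\otimes M}$ is
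\beq
P_n=\frac{(n+1)_K}{(n+d)_K}=\binom{n+d-1}{n}\Big/\binom{M+d-1}{M}.
\label{werner}
\eeq
Werner proved that the worst-case fidelity of any $n\to M$ cloning channel is at most this number, with equality for a single channel \cite{werner}. That channel appends $M-n$ maximally mixed systems and projects on the symmetric subspace. The atoms thus implement this optimal cloner exactly. For $n=1$ the input is simply an exponential photon whose intensity decays at the rate $(M+d)\gamma_1$, whatever the number $M$ of clones. The case $M=d=2$ is the result of Ref.~\cite{clone12}.

The optimal pulses have a simple source. By Eq.~(\ref{rates}), $f_*$ is emitted by a cascade with the rates $j(N+1-j)\gamma_1$, for $j=n,\dots,1$. When $r$ is an integer, this is the superradiant pulse \cite{dicke,tudela} of $N=2n+K+r$ atoms prepared in the Dicke state with $n$ excitations. The output $F$ is the pulse of the same ensemble with $n+K$ excitations. For $n\ge2$, $f_*$ contains the factors $e^{-|t_i-t_j|/2}$ and is not a product. The largest eigenvalue $\nu$ of its normalized one-photon density matrix is therefore below one. Any Fock state of a single temporal mode has ${\cal F}\le\nu$, and misses the limit by at least $(1-\nu)(P_n-P_{n-1})$.

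This advantage can be monitored on an ancillary transition, in the spirit of Ref.~\cite{source}. If the losses lead to other long-lived levels, $P$ is the probability of finding these levels empty at the end, and no filtering of the pulse is needed. By Eq.~(\ref{tradeoff}), the measured value certifies the fidelity ${\cal F}\ge(P-P_{n-1})/(P_n-P_{n-1})$.

In conclusion, we have obtained the exact limit of stimulated emission by propagating light, for any number of photons and of collectively coupled atoms. The single-mode enhancement factors $n+1,\dots,n+K$ are fully recovered in the continuum, but by one state only, and an orthogonal pulse loses at least the benefit of one photon. With this state, irreversible emission provides a passive and deterministic realization of every optimal symmetric universal cloner.

\end{document}
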